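\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{statetheorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cyc}{cyc}

\title[Derivative moments by integration by parts]{Moments of the derivative of unitary characteristic polynomials by integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $\Lambda_X(s)=\det(I-sX^{\dagger})$ for $X\in U(N)$. Alvarez, Conrey, Rubinstein and Snaith proved that the ratio of the $2k$-th moments of $|\Lambda_X'(1)|$ and $|\Lambda_X(1)|$ is a polynomial in $N$ of degree $2k$, and that it splits into explicit linear factors modulo $4k-1$ whenever $4k-1$ is prime. We derive both statements from one integration by parts on $U(N)$ and elementary linear algebra. The argument needs no eigenvalue density, contour integrals, symmetric functions or determinant evaluations. We also give a short derivation of their determinant formulas on the unit circle.
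\end{abstract}

\maketitle

\section{Introduction}

Characteristic polynomials of random unitary matrices have served as a model for the Riemann zeta function since the work of Keating and Snaith \cite{KS}, and their derivatives play the same role for $\zeta'$ \cite{CRS}. For $X\in U(N)$ we put
\[
\Lambda_X(s)=\det(I-sX^{\dagger}),
\]
and we write $dX$ for the Haar probability measure. Throughout, $k$ and $N$ are positive integers. Our subject is the ratio
\[
f(N,k)=\frac{\int_{U(N)}|\Lambda_X'(1)|^{2k}\,dX}{\int_{U(N)}|\Lambda_X(1)|^{2k}\,dX}.
\]
We give a short proof of the main result of Alvarez, Conrey, Rubinstein and Snaith \cite[Theorems 2.3 and 2.4]{ACRS}, which comes in two parts.

\begin{statetheorem}[Theorem \ref{thm:poly} below]
The ratio $f(N,k)$ is a polynomial in $N$ of degree exactly $2k$, with rational coefficients.
\end{statetheorem}

For a prime $p$, let $\Zp$ be the ring of rational numbers with denominator prime to $p$. Congruences modulo $p$ between polynomials in $\Zp[N]$ are read coefficient by coefficient.

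\begin{statetheorem}[Theorem \ref{thm:mod} below]
If $p=4k-1$ is prime, then $pf(N,k)\in\Zp[N]$ and
\[
pf(N,k)\equiv\frac{-2\,N(N-1)\cdots(N-2k+1)}{((k-1)!)^2}\pmod p.
\]
\end{statetheorem}

To turn these into statements about the moments themselves, multiply by the formula of \cite{KS},
\begin{equation}\label{eq:KS}
\int_{U(N)}|\Lambda_X(1)|^{2k}\,dX=\prod_{i,j=1}^k\frac{N+i+j-1}{i+j-1}.
\end{equation}
The $2k$-th moment of $|\Lambda_X'(1)|$ is therefore a polynomial of degree $k^2+2k$ divisible by \eqref{eq:KS}. The denominators $i+j-1$ are smaller than $4k-1$, so the congruence can be multiplied by \eqref{eq:KS} too, and that is its form in \cite{ACRS}. We make no other use of \eqref{eq:KS}.

The idea of the proof is to write $\Lambda_X'(1)/\Lambda_X(1)$ as the trace of $Y=(I-X)^{-1}$ and to average before taking the trace. Under the weight $|\Lambda_X(1)|^{2k}$, the averages of the tensor powers of $Y$ satisfy a first order recursion in which $N$ does not appear. The matrix size enters only through traces of permutations, which are powers of $N$, and this gives the first theorem. The recursion divides by $4k-1$ only at its last step and only on antisymmetric tensors. These form a space of dimension $\binom{N}{2k}$, which accounts for the linear factors in the second theorem.

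In \cite{ACRS} both theorems are extracted from a formula for the moment as a sum of $k\times k$ determinants. We do not need that formula, but it is of interest in itself and we give a short proof of it in Section \ref{sec:det}. We do not treat the results of \cite{ACRS} for points off the unit circle or those special to $N=2$.

We now compare with earlier work. The proof in \cite{ACRS} starts from the $k$-fold contour integral of \cite{CRS} and applies Andr\'eief's identity. It then carries out several rounds of row and column reduction on determinants of binomial coefficients, and takes the degree of $f$ from known large $N$ asymptotics. The shortest previous route to polynomiality that we know is Dehaye's formula for these moments as sums over partitions \cite{D10}. It rests on the dual Cauchy identity, the orthogonality of Schur functions, the binomial theorem of Okounkov and Olshanski, an evaluation of shifted Schur functions at rectangles, and the hook formulas. Snape \cite{Sn} has extended that method to higher derivatives and recovered from it the determinant formula of \cite{ACRS}; see also \cite{AGKW} for general joint moments. Dehaye's formula is the closest result to our Theorem \ref{thm:prod}, and is what one gets by expanding the trace of \eqref{eq:prod} in irreducible characters. The congruence could be read off from it as well, although we have not seen this done. The proof below uses none of the tools just listed.

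Several of our ideas are borrowed. The reduction \eqref{eq:reduce} is in \cite{D08}. The matrix $Y$ is an affine function of the Cayley transform of $X$, whose trace was brought to this problem in \cite{W,AKW}. Differentiating the invariance of Haar measure is the usual Schwinger--Dyson method. The elements $J_i$ below are those of Jucys \cite{J} and Murphy \cite{M}, and products of the same type as \eqref{eq:prod} are known for Haar unitary matrices \cite{N}, for Wishart matrices and their inverses \cite{GLM,CDO}, and for the Jacobi ensemble \cite{GGR}. Our contribution is the direct derivation of \eqref{eq:prod} and the deduction of the two theorems from it.

\section{A finite-$N$ product formula for moments of the derivative $\Lambda'(1)$}\label{sec:prod}

Fix $k$. For a scalar or matrix valued function $F$ on $U(N)$, write
\[
\av{F}=\frac{\int_{U(N)}F(X)\,|\Lambda_X(1)|^{2k}\,dX}{\int_{U(N)}|\Lambda_X(1)|^{2k}\,dX}.
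\]
The matrix $Y=(I-X)^{-1}$ exists for almost every $X$. It satisfies $YX=Y-I$ and $Y^\dagger=-YX=I-Y$. Moreover
\[
\frac{\Lambda_X'(1)}{\Lambda_X(1)}=-\tr\big(X^{-1}(I-X^{-1})^{-1}\big)=\tr Y=:T.
\]
Thus $\overline T=N-T$, and
\begin{equation}\label{eq:reduce}
f(N,k)=\av{T^k(N-T)^k}=\sum_{m=0}^k\binom km(-1)^mN^{k-m}\av{T^{k+m}}.
\end{equation}
Since $T^r=\tr Y^{\otimes r}$, it is enough to find $\av{Y^{\otimes r}}$ for $r\le 2k$.

The symmetric group $S_r$, and hence its group algebra $\Q[S_r]$, acts on $(\C^N)^{\otimes r}$ by permuting the factors. We regard $S_1\subset S_2\subset\cdots\subset S_{2k}$ and put
\[
J_1=0,\qquad J_i=(1\ i)+(2\ i)+\cdots+(i-1\ \,i)\quad(2\le i\le 2k).
\]
Each $J_i$ commutes with $S_{i-1}$, so the $J_i$ commute with one another. Let them act on $\R[S_{2k}]$ by left multiplication, and take the permutations as an orthonormal basis of this space. A transposition acts as a symmetric isometry, so $J_i$ is symmetric with norm at most $i-1<2k$. Hence $2k-J_i$ is invertible. By the Cayley--Hamilton theorem its inverse is a polynomial in $J_i$ with rational coefficients, and so lies in $\Q[S_i]$.

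\begin{theorem}\label{thm:prod}
For $1\le r\le 2k$ and every $N$, we have, as operators on $(\C^N)^{\otimes r}$,
\begin{equation}\label{eq:prod}
\av{Y^{\otimes r}}=W_r,\qquad\text{where}\quad W_r=\prod_{i=1}^r\frac{k-J_i}{2k-J_i}\in\Q[S_r].
\end{equation}
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{thm:prod}}]
For a holomorphic function $F$ on $GL_N(\C)$ and an $N\times N$ matrix $A$, let $D_AF(X)=\frac{d}{dt}F(Xe^{tA})\big|_{t=0}$. Then
\begin{equation}\label{eq:parts}
\int_{U(N)}D_AF\,dX=0.
\end{equation}
For skew-Hermitian $A$ this follows from the invariance of Haar measure. It extends to all $A$ because $D_AF$ is complex linear in $A$.

On $U(N)$ the weight $|\Lambda_X(1)|^{2k}$ agrees with the holomorphic function
\[
w(X)=\det(-X)^{-k}\det(I-X)^{2k}.
\]
The entries of $\det(I-X)\,Y$ are polynomials in those of $X$. So the product of $w$ with at most $2k$ entries of $Y$ extends holomorphically to $GL_N(\C)$, and no integrand below is singular. From $D_AX=XA$ and $YX=Y-I$ we find
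\begin{equation}\label{eq:derivs}
D_AY=(Y-I)AY,\qquad D_Aw=w\tr\big((kI-2kY)A\big).
\end{equation}

Write $B_i$ for a matrix $B$ acting on the $i$-th tensor factor, and $E^{ab}$ for the matrix units. We have
\[
\sum_{a,b}\tr(BE^{ab})E^{ba}=B,\qquad \sum_{a,b}E^{ab}_iE^{ba}_r=(i\ r),\qquad B_i\,(i\ r)=(i\ r)\,B_r
\]
for $i<r$. Combining these with \eqref{eq:derivs} gives
\[
\sum_{a,b}(D_{E^{ab}}w)\,E^{ba}_r=w\,(k-2kY_r),\qquad
\sum_{a,b}(D_{E^{ab}}Y_i)\,E^{ba}_r=(i\ r)(Y_r-1)Y_i.
\]
Now take $F=wY_1\cdots Y_{r-1}$. As $(i\ r)$ commutes with $Y_j$ for $j\neq i,r$, the product rule yields
\[
\sum_{a,b}(D_{E^{ab}}F)\,E^{ba}_r=\big(k-2kY_r+J_r(Y_r-1)\big)F.
\]
By \eqref{eq:parts} the left side integrates to zero. Therefore
\[
(2k-J_r)\av{Y_1\cdots Y_r}=(k-J_r)\av{Y_1\cdots Y_{r-1}},
\]
and \eqref{eq:prod} follows by induction on $r$, starting from $\av{1}=1$.
\end{proof}

\subsection{Dividing by the moments of the characteristic polynomial}

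\begin{theorem}\label{thm:poly}
The ratio $f(N,k)$ is a polynomial in $N$ of degree exactly $2k$, with rational coefficients.
\end{theorem}

\begin{proof}[{\bf Proof of Theorem \ref{thm:poly}}]
A permutation $\sigma\in S_r$ with $\cyc(\sigma)$ cycles fixes $N^{\cyc(\sigma)}$ of the standard basis tensors, and this number is its trace. The coefficients $W_r(\sigma)$ of $W_r$ are rational and independent of $N$. Taking the trace of \eqref{eq:prod} gives
\begin{equation}\label{eq:trace}
\av{T^r}=\sum_{\sigma\in S_r}W_r(\sigma)\,N^{\cyc(\sigma)},
\end{equation}
a polynomial of degree at most $r$. By \eqref{eq:reduce}, $f(N,k)$ is a polynomial of degree at most $2k$. Finally $\Re T=N/2$, so $f(N,k)=\av{|T|^{2k}}\ge(N/2)^{2k}$ and the degree is exactly $2k$.
\end{proof}

For instance, when $k=1$ we have $W_1=\frac12$ and $W_2=\frac16\big(1-(1\ 2)\big)$, so that
\[
f(N,1)=N\cdot\frac N2-\frac{N^2-N}{6}=\frac{N(2N+1)}6.
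\]

\subsection{Reduction modulo $4k-1$}

\begin{theorem}\label{thm:mod}
If $p=4k-1$ is prime, then $pf(N,k)\in\Zp[N]$ and
\[
pf(N,k)\equiv\frac{-2\,N(N-1)\cdots(N-2k+1)}{((k-1)!)^2}\pmod p.
\]
\end{theorem}

We need one classical fact about the action of the $J_i$ on $\R[S_{2k}]$ \cite{J,M}. We include a proof, whose first half is the argument of Okounkov and Vershik \cite{OV}. Let
\[
\varepsilon=\frac1{(2k)!}\sum_{\sigma\in S_{2k}}\sgn(\sigma)\,\sigma .
\]
This acts as the orthogonal projection onto the vectors $v$ with $\sigma v=\sgn(\sigma)v$ for all $\sigma$, and it satisfies $J_i\varepsilon=(1-i)\varepsilon$.

\begin{lemma}\label{lem:spec}
The eigenvalues of each $J_i$ are integers. The orthogonal projection onto the eigenspace of $J_{2k}$ with eigenvalue $1-2k$ is $\varepsilon$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:spec}]
We use induction on $i$, starting from $J_1=0$. With $s=(i\ \,i+1)$ we have $J_is=sJ_{i+1}-1$. Let $\beta$ be an eigenvalue of $J_{i+1}$. Since $J_i$ and $J_{i+1}$ are symmetric and commute, there is $v\ne0$ with $J_{i+1}v=\beta v$ and $J_iv=\alpha v$, where $\alpha$ is an integer by induction. The vector $u=(\beta-\alpha)sv-v$ satisfies
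\[
J_iu=(\beta-\alpha)(\beta sv-v)-\alpha v=\beta u.
\]
If $u\neq0$, then $\beta$ is an eigenvalue of $J_i$. If $u=0$, then $|\beta-\alpha|=1$ because $s$ is an isometry. In both cases $\beta$ is an integer.

If $J_{2k}v=(1-2k)v$, then
\[
\sum_{j<2k}\|v+(j\ 2k)v\|^2=2\,v\cdot(2k-1+J_{2k})v=0.
\]
The transpositions $(j\ 2k)$ generate $S_{2k}$, so $v=\varepsilon v$. The converse holds because $J_{2k}\varepsilon=(1-2k)\varepsilon$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{thm:mod}}]
The eigenvalues of $J_i$ are integers of absolute value at most $i-1$. With $c$ and $d$ running over the integers of absolute value less than $2k$, the spectral theorem gives
\[
\frac{k-J_i}{2k-J_i}=\sum_{c}\frac{k-c}{2k-c}\,\Pi_{i,c},\qquad \Pi_{i,c}=\prod_{d\ne c}\frac{J_i-d}{c-d}.
\]
Here $\Pi_{i,c}$ is the orthogonal projection onto the kernel of $J_i-c$. It lies in $\Zp[S_i]$ because $0<|c-d|<p$.

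The denominator $2k-c$ lies between $1$ and $p$, and equals $p$ only for $c=1-2k$. For that value of $c$ we have $\Pi_{i,c}=0$ if $i<2k$, and $\Pi_{2k,c}=\varepsilon$ by Lemma \ref{lem:spec}. Hence $W_r\in\Zp[S_r]$ for $r<2k$ and, using $J_i\varepsilon=(1-i)\varepsilon$,
\[
W_{2k}-\gamma\varepsilon\in\Zp[S_{2k}],\qquad
\gamma=\prod_{j=0}^{2k-1}\frac{k+j}{2k+j}=\frac{k(k+1)\cdots(2k-1)}{p(p-1)\cdots(p-k+1)}.
\]
The trace of $\varepsilon$ on $(\C^N)^{\otimes 2k}$ is the dimension $\binom N{2k}$ of the space of antisymmetric tensors. So \eqref{eq:reduce} and \eqref{eq:trace} give
\[
f(N,k)-(-1)^k\gamma\binom N{2k}\in\Zp[N].
\]
It remains to multiply by $p$. Since $2k\equiv\frac12\pmod p$,
\[
\frac{(-1)^kp\gamma}{(2k)!}=\frac{(-1)^k}{2k\,(k-1)!\,\prod_{j=1}^{k-1}(p-j)}\equiv\frac{-2}{((k-1)!)^2}\pmod p.\qedhere
\]
\end{proof}

\section{Determinantal formulas on the unit circle}\label{sec:det}

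The two main theorems are now proved. In this section we recover the identity from which they were first obtained \cite[Theorem 2.1]{ACRS}.

\begin{theorem}\label{thm:det}
For $|x|=1$,
\begin{multline*}
\int_{U(N)}|\Lambda_X'(x)|^{2k}\,dX=(-1)^{\binom k2}\sum_{m=0}^k\binom km(-1)^mN^{k-m}\\
\times\sum_{\substack{t_1,\dots,t_k\ge0\\ t_1+\cdots+t_k=k+m}}\binom{k+m}{t_1,\dots,t_k}\det_{k\times k}\left[\binom{N+k+i+j-2}{2k+t_j-1}\right].
\end{multline*}
\end{theorem}

We use two classical identities. Heine's identity (see \cite{BD}) states that
\[
\int_{U(N)}\det\psi(X^\dagger)\,dX=\det_{N\times N}[\psi_{i-j}]
\]
for a continuous function $\psi$ on the unit circle with Fourier coefficients $\psi_n$. Jacobi's identity (see \cite{BrS}) concerns a matrix $G$ of determinant $1$. It states that the minor of $G$ with row set $P$ and column set $Q$ is $(-1)^{\sum P+\sum Q}$ times the minor of $G^{-1}$ with row set $Q^c$ and column set $P^c$. Its consequence \eqref{eq:dual} for Toeplitz determinants is due to Baxter and Schmidt \cite{BS}.

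\begin{proof}[{\bf Proof of Theorem \ref{thm:det}}]
By rotation invariance we may take $x=1$. Define $g_n(t)$ and $h_n(t)$, both zero for $n<0$, by
\[
g(z)=(1-z)^{2k}e^{-tz/(1-z)}=\sum_ng_n(t)z^n,\qquad \frac1{g(z)}=\sum_nh_n(t)z^n\qquad(|z|<1).
\]
The matrices $[g_{i-j}]$ and $[h_{i-j}]$ of size $N+k$ are unitriangular and inverse to each other. Jacobi's identity with $P=\{k+1,\dots,k+N\}$ and $Q=\{1,\dots,N\}$ gives
\begin{equation}\label{eq:dual}
(-1)^{Nk}\det_{N\times N}[g_{k+i-j}(t)]=\det_{k\times k}[h_{N+i-j}(t)]=:H(t).
\end{equation}
For $0<\rho<1$, Heine's identity with $\psi(z)=(-z)^{-k}g(\rho z)$ therefore reads
\[
\int_{U(N)}\det(-X)^k\Lambda_X(\rho)^{2k}\exp\Big(t\rho\frac{\Lambda_X'(\rho)}{\Lambda_X(\rho)}\Big)\,dX=\rho^{Nk}H(t).
\]
Differentiate $r\le2k$ times at $t=0$. The integrand becomes a polynomial in $\rho$, so we may let $\rho\to1$. As $\det(-X)\Lambda_X(1)=\overline{\Lambda_X(1)}$, we obtain
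\[
\int_{U(N)}|\Lambda_X(1)|^{2k}\,T^r\,dX=H^{(r)}(0).
\]
By \eqref{eq:reduce},
\begin{equation}\label{eq:H}
\int_{U(N)}|\Lambda_X'(1)|^{2k}\,dX=\sum_{m=0}^k\binom km(-1)^mN^{k-m}H^{(k+m)}(0).
\end{equation}
Reversing the columns gives $H=(-1)^{\binom k2}\det_{k\times k}[h_{N-k+i+j-1}]$. For $n\ge1-2k$,
\[
h_n^{(\ell)}(0)=[z^n]\frac{z^\ell}{(1-z)^{2k+\ell}}=\binom{n+2k-1}{2k+\ell-1}.
\]
The theorem follows from Leibniz's rule, with $t_j$ derivatives falling on column $j$.
\end{proof}

The generating function of the Laguerre polynomials shows that $h_n(t)=L_n^{(2k-1)}(-t)$ and $g_n(t)=L_n^{(-2k-1)}(t)$. Inserting the two sides of \eqref{eq:dual} into \eqref{eq:H} thus also gives the $k\times k$ and $N\times N$ Laguerre formulas of \cite[Theorems 3.2 and 3.3]{ACRS}. The first of these determinants goes back to Winn \cite{W}.

\end{document}
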